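# On the spread of a branching diffusion with an arbitrary offspring law, in Euclidean and fractal media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability $p(x)$ that a branching diffusion started at $x$ ever reaches a given ball. For every critical or subcritical offspring law, we show that $p$ equals, up to a bounded dilation of distances, the solution of one first-order differential equation. No regular variation and no moment beyond the mean are assumed. The motion may be Brownian motion in any dimension, a Bessel process of any real dimension, or a diffusion on a fractal. In the transient case the dilation is uniform over all offspring laws and all radii. We deduce a necessary and sufficient condition for $p$ to be regularly varying in dimension $d$, with exact constants, and exact tails on fractals at and above the critical spectral dimension.

## 1. Introduction

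This paper concerns the chance $p(x)$ that an epidemic, modelled by a branching diffusion started at $x$, reaches a ball around the origin. The question goes back to Sawyer and Fleischman [17]. Avan, Grosjean and Huillet [3] treated the branching mechanism $h(z)=(1-\mu)z+C_*z^\gamma$, $1<\gamma<2$, in real dimension $d$, by balancing leading terms in a radial equation. For $\mu=1$ they found the tails
$$x^{-2/(\gamma-1)},\qquad x^{2-d}(\log x)^{-1/(\gamma-1)},\qquad x^{2-d}$$
below, at and above $d_c=2+2/(\gamma-1)$. They also conjectured that non-integer $d$ describes a fractal medium.

Rigorous results exist for special mechanisms. For pure powers in $\mathbb R^d$, these tails appear in Véron's study of $\Delta u=u^\gamma$ [19]. Finite variance branching random walks were treated by Lalley and Shao [14], Le Gall and Lin [15] and Zhu [20]. For binary branching Brownian motion, Berestycki, Hutchcroft and Jego [8] obtained expansions to all orders in every dimension. Hou, Jiang, Ren and Song [12] handled offspring tails $\sim cn^{-\gamma}$ on the line. For the related problem of small balls and isolated singularities, see [10] for regularly varying nonlinearities, and [11] for general mechanisms in high dimension under index conditions.

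We remove both the restrictions on the offspring law and the Euclidean structure. In Section 2, we describe the model.

In Section 3, we prove the main result, Proposition 3, and derive explicit forms of it. As in [12, 14], we start from a Feynman–Kac formula. The new step is a comparison across blocks of scales chosen by the mechanism itself, which prevents constants from accumulating.

In Section 4, we treat the subcritical, critical and supercritical cases. We recover the large-distance tails of [3] with their constants, and characterize the critical laws that give a regularly varying tail. We also show that the fractal interpretation holds in order of magnitude for a wide class of critical laws, with $d$ the spectral dimension, but not for all of them.

Throughout, $c,C$ denote positive constants, and $\asymp$ means that a ratio lies between two of them.

## 2. Branching processes: a reminder

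### 2.1. The branching mechanism

Each particle lives for an exponential time of mean one. It is then replaced, where it dies, by $M$ children. Put $f(z)=\mathbf E z^M$, $\mu=\mathbf EM<\infty$, $\pi_0=\mathbf P(M=0)$ and $h(z)=f(1-z)-(1-z)$. Then
$$k(z):=\frac{h(z)}z=1-\mu+\sum_{j\ge1}\mathbf P(M>j)\big(1-(1-z)^j\big).\tag{1}$$
This function is nondecreasing and concave on $[0,1]$, with $k(1)=\pi_0$.

Until Section 4.3, we assume $\mu\le1$ and $\pi_0>0$. We set $k=\pi_0$ on $[1,\infty)$. Then $0<k\le1$ on $(0,\infty)$, and
$$k(z)\le k(Az)\le Ak(z)\quad(A\ge1),\qquad 0\le\sigma(z):=\frac{zk'(z)}{k(z)}\le1\quad(0<z<1).\tag{2}$$

If $k$ is regularly varying at $0$, concavity implies that $\sigma(z)$ tends to its index. For $\mu=1$ and $1<\gamma\le2$, $k$ is regularly varying with index $\gamma-1$ exactly when $M$ is attracted to a $\gamma$-stable law [9, Theorems 8.1.6 and 8.3.1].

### 2.2. The motion

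Particles move as independent copies of a conservative Feller diffusion $\xi$ on a locally compact metric space with origin $o$. Write $|x|=\operatorname{dist}(o,x)$ and $T_a=\inf\{t\ge0:|\xi_t|\le a\}$. We assume the following, for some $\beta>1$ and $\nu\ge0$.

- **(H1)** $\mathbf P_x\big(\sup_{t\le\delta l^\beta}\big||\xi_t|-|x|\big|\ge l\big)\to0$ as $\delta\to0$, uniformly in $x$ and $0<l\le|x|/2$.
- **(H2)** For $0<a<|x|$, the probability $\mathbf P_x(T_a\le(|x|-a)^\beta)$ is at least $c(a/|x|)^\nu$ if $\nu>0$, and at least $c/\log(2|x|/a)$ if $\nu=0$.
- **(H3)** If $\nu=0$, then $T_a<\infty$ a.s. If $\nu>0$, then $\mathbf P_x(T_a<\infty)\le C(a/|x|)^\nu$ and $\mathbf E_x\int_0^\infty\mathbf 1_{\{|\xi_t|\le a\}}dt\le Ca^\beta$ for all $x$ and $a>0$.

We have two models in mind.

**Model B.** The motion is the Bessel process of real dimension $d>0$, as in [3]. For integer $d$, this is the modulus of Brownian motion in $\mathbb R^d$. We put $\alpha=d$ and $\beta=2$.

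**Model F.** The space is unbounded and geodesic, with a measure satisfying $\operatorname{vol}B(x,r)\asymp r^\alpha$. The diffusion is symmetric, and its continuous transition density has upper and lower bounds of the form
$$Ct^{-\alpha/\beta}\exp\Big(-c\big(\operatorname{dist}(x,y)^\beta/t\big)^{1/(\beta-1)}\Big).$$
Examples include uniformly elliptic divergence-form diffusions [1], and Brownian motion on the unbounded Sierpinski gasket and on recurrent or transient carpets [4, 5].

In both models we put $\nu=(\alpha-\beta)_+$ and call $d_s=2\alpha/\beta$ the spectral dimension. In Model F with $\nu>0$, the Green function satisfies $G(x,y)\asymp\operatorname{dist}(x,y)^{-\nu}$.

**Proposition 1.** *Models B and F satisfy (H1)–(H3).*

**Proof:** In Model B, the drift is $O(1/l)$ on $[l,\infty)$. Comparison with Brownian motion gives (H1), and also (H2) when $|x|<2a$.

In Model F, (H1) is the standard exit time estimate [4]. For (H2) with $l=|x|-a<a$, take the ball of radius $l/2$ centred on a geodesic from $o$ to $x$, at distance $a-l/2$ from $o$. The process lies in this ball at time $l^\beta$ with probability at least $c$.

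Now let $b=|x|\ge2a$ and $t=(b-a)^\beta$. In both models, the transition density gives $\mathbf P_y(|\xi_s|\le a)\le Ca^\alpha s^{-\alpha/\beta}$ for all $y,s$. It also gives $\mathbf P_x(|\xi_s|\le a)\ge c(a/b)^\alpha$ for $t/2\le s\le t$. By the strong Markov property,
$$\mathbf P_x(T_a\le t)\ge\frac{c\,a^\alpha b^{\beta-\alpha}}{\int_0^t\min(1,Ca^\alpha s^{-\alpha/\beta})\,ds}.$$
The denominator is $O(a^\beta)$, $O(a^\beta\log(2b/a))$ or $O(a^\alpha b^{\beta-\alpha})$, according as $\alpha>\beta$, $\alpha=\beta$ or $\alpha<\beta$. This proves (H2) and the occupation bound in (H3).

The hitting bound in (H3) holds because $x^{2-d}$, respectively $G(o,\cdot)$, is excessive. For $\alpha\le\beta$, both models are recurrent. $\square$

### 2.3. The hitting probability

Fix $\varepsilon>0$. Let $p(x)$ be the probability that the branching process started from one particle at $x$ ever visits $\{|y|\le\varepsilon\}$. Put
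$$T=T_\varepsilon,\qquad H(x)=\mathbf P_x(T<\infty),\qquad\mathbf Q_x=\mathbf P_x(\,\cdot\mid T<\infty).$$
By (H2) and (H3), $g:=\varepsilon^{-\nu}H$ satisfies $g(x)\asymp|x|^{-\nu}$ for $|x|\ge\varepsilon$, uniformly in $\varepsilon$. For a stopping time $\tau\le T$, the density of $\mathbf Q_x$ up to time $\tau$ is $\mathbf 1_{\{\tau<\infty\}}g(\xi_\tau)/g(x)$.

**Proposition 2.** *We have $p\le H$ and, for every stopping time $\tau\le T$,*
$$\frac{p(x)}{g(x)}=\mathbf Q_x\Big[\frac{p(\xi_\tau)}{g(\xi_\tau)}\exp\Big(-\int_0^\tau k(p(\xi_t))\,dt\Big)\Big].\tag{3}$$

**Proof:** Conditioning on the first branching gives
$$1-p(x)=\mathbf E_x\int_0^Te^{-t}f(1-p(\xi_t))\,dt.$$
By the strong Markov property and integration by parts, both
$$p(\xi_{t\wedge T})-\int_0^{t\wedge T}h(p(\xi_s))\,ds\qquad\text{and}\qquad p(\xi_{t\wedge T})\,e^{-\int_0^{t\wedge T}k(p(\xi_s))ds}\tag{4}$$
are right-continuous martingales. This step is valid for any finite $\mu$.

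The mean number of first entrances into the ball is $\mathbf E_x[e^{-(1-\mu)T};T<\infty]$, so $p\le H$. By Lévy's zero–one law, $H(\xi_t)\to0$ on $\{T=\infty\}$. Optional stopping now gives (3). $\square$

## 3. Spatial branching process in a general medium

### 3.1. The profile and the main result

Put $\kappa=k^{1/\beta}$ and $\varphi(t)=\min(t,t^\beta)$. Note that $A\varphi(t)\le\varphi(At)\le A^\beta\varphi(t)$ for $A\ge1$. A dot denotes differentiation with respect to the logarithm of the distance.

Define the *profile* $U$ by $U=1$ on $[0,\varepsilon]$ and, for $r>\varepsilon$,
$$\frac{\dot U}{U}=-\nu-\varphi(\omega),\qquad\omega(r)=r\,\kappa(U(r)).\tag{5}$$

**Proposition 3 (main result).** *Assume (H1)–(H3). There is $D\ge1$ such that, for every offspring law with $\mu\le1$ and $\pi_0>0$, every $\varepsilon>0$ and every $x$,*
$$U(D|x|)\le p(x)\le U(|x|/D).$$
*If $\nu>0$, then $D$ depends only on the motion. If $\nu=0$, it depends also on a lower bound for $\varepsilon^\beta\pi_0$.*

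Some dilation is unavoidable in this generality. Doubling the speed of a Bessel process preserves the hypotheses, but changes the exponential rate of $p$ when $\mu<1$.

We first record two properties of the profile. Differentiation gives
$$\frac{\dot\omega}{\omega}=1-\frac{\sigma(U)}{\beta}\big(\nu+\varphi(\omega)\big).\tag{6}$$
If $\nu=0$, this is positive whenever $\omega\le1$, so $\omega\ge\omega_0:=\min(1,\varepsilon\pi_0^{1/\beta})$. Put $c_0=\nu$ if $\nu>0$, and $c_0=\varphi(\omega_0)$ if $\nu=0$. Then
$$U(Ar)\le A^{-c_0}U(r)\qquad(r\ge\varepsilon,\ A\ge1).\tag{7}$$

### 3.2. Reduction to a linear problem

For $\lambda>0$ and $\varepsilon\le a\le|x|$, put
$$S(x)=\mathbf Q_x\Big[\exp\Big(-\int_0^{T_a}k(\lambda g(\xi_t))\,dt\Big)\Big].$$

**Lemma 4.** *If $p\ge\lambda g$ on $\{|y|=a\}$, then $p\ge\lambda gS$ on $\{|x|\ge a\}$. If $p\le2\lambda g$ on $\{|y|=a\}$, then $p\le\lambda g(1+S)$ on $\{|x|\ge a\}$.*

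**Proof:** Put $u=p/(\lambda g)$, which is right-continuous along paths up to time $T$. Let $Z$ be the exponential in the definition of $S$.

For the first claim, apply (3) with $\tau=T_a\wedge\inf\{t:u(\xi_t)\ge1\}$. We have $u(\xi_\tau)\ge1$, and $k(p)\le k(\lambda g)$ before $\tau$. Hence $u(x)\ge\mathbf Q_x[Z]$.

For the second, take $\tau=T_a\wedge\inf\{t:u(\xi_t)\le1\}$. On $\{\tau<T_a\}$, the product of $u(\xi_\tau)$ with the exponential in (3) is at most $1$. On $\{\tau=T_a\}$ it is at most $2Z\le1+Z$, since $k(p)\ge k(\lambda g)$ before $\tau$. $\square$

Next put
$$\omega_\lambda(r)=r\kappa(\lambda r^{-\nu}),\qquad I_\lambda(a,b)=\int_a^b\varphi(\omega_\lambda(r))\,\frac{dr}r.$$
By (2), $\omega_\lambda(r)\asymp\omega_\lambda(s)$ when $s/2\le r\le2s$, and $k(\lambda g(y))\asymp k(\lambda|y|^{-\nu})$ for $|y|\ge\varepsilon$. Here and in the next lemma, constants depend only on the motion.

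**Lemma 5.** *Let $b=|x|>a$.*

*(i) We have $S(x)\le C_1\exp(-c_1I_\lambda(a,b))$.*

*(ii) Suppose $I_\lambda(a,b)\le1$. Then $S(x)\ge c_1$ if $\nu>0$, and $S(x)\ge c_1/\log(2b/a)$ if $\nu=0$.*

**Proof:** (i) For a radius $s$, put $l(s)=s\min(1/2,1/\omega_\lambda(s))$. Suppose $|y|=s$ and $s-l\ge a$, where $l=l(s)$. Let $\tau$ be the first time that $\big||\xi_t|-s\big|=l$.

Up to $\tau$, the density of $\mathbf Q_y$ is bounded. So (H1) gives a fixed $\delta>0$ with $\mathbf Q_y(\tau\le\delta l^\beta)\le1/2$. Before $\tau$, we have $k(\lambda g(\xi_t))\ge ck(\lambda s^{-\nu})$. Since $\tau\le T_{s-l}$ and $l^\beta k(\lambda s^{-\nu})=\min(\omega_\lambda(s)/2,1)^\beta$,
$$\mathbf Q_y\Big[e^{-\int_0^{T_{s-l}}k(\lambda g(\xi_t))dt}\Big]\le\exp\big(-c\min(1,\omega_\lambda(s)^\beta)\big).$$
On the other hand,
$$I_\lambda(s-l,s)\le C\varphi(\omega_\lambda(s))\,\frac ls\le C\min(1,\omega_\lambda(s)^\beta).$$

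Start at $s=b$ and repeat the step $s\mapsto s-l(s)$, stopping before the radius would fall below $a$. There are finitely many steps, because $l\ge\min(a/2,1)$. The unused part of $[a,b]$ contributes at most $C$ to $I_\lambda(a,b)$. The strong Markov property gives (i).

(ii) Put $q=(b-a)/b$. The interval $[\max(a,b/2),b]$ has logarithmic length at least $q/2$, and $\omega_\lambda\ge\omega_\lambda(b)/2$ on it. Therefore
$$1\ge\frac q2\,\varphi(\omega_\lambda(b)/2)\ge\varphi(q\,\omega_\lambda(b)/4),$$
which means that
$$(b-a)^\beta k(\lambda b^{-\nu})\le4^\beta.\tag{8}$$

Let $\Omega=\{T_a\le(b-a)^\beta\}$. If $\nu=0$, then $g=1$ and $S(x)\ge e^{-4^\beta}\mathbf P_x(\Omega)$, so (H2) concludes the proof.

Let $\nu>0$. By (H2), $\mathbf Q_x(\Omega)\ge c(b/a)^\nu\mathbf P_x(\Omega)\ge c$. On $\Omega$, the times with $|\xi_t|\ge b/2$ contribute at most $C$ to $\int_0^{T_a}k(\lambda g(\xi_t))\,dt$, by (8).

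The rest of the path lies in the annuli $\{s_j/2\le|y|\le s_j\}$, where $s_j=2^{-j}b>a$ and $j\ge1$. By (H3), the $\mathbf Q_x$-mean time spent in the $j$th annulus before $T_a$ is at most
$$C(b/s_j)^\nu\,\mathbf P_x(T_{s_j}<\infty)\,s_j^\beta\le Cs_j^\beta.$$
The mean contribution of these annuli is thus at most $C\sum_j\omega_\lambda(s_j)^\beta$.

Since $[s_j,2s_j]\subset[a,b]$, we have $\sum_j\varphi(\omega_\lambda(s_j))\le CI_\lambda(a,b)\le C$. Hence the $\omega_\lambda(s_j)$ are bounded, and $\sum_j\omega_\lambda(s_j)^\beta\le C$. Jensen's inequality under $\mathbf Q_x(\,\cdot\mid\Omega)$ gives $S(x)\ge c_1$, after decreasing $c_1$ if necessary. $\square$

### 3.3. Proof of Proposition 3

Let $\Phi(r)=\int_\varepsilon^r\varphi(\omega(s))\,ds/s$, so that $U(r)=(\varepsilon/r)^\nu e^{-\Phi(r)}$ for $r\ge\varepsilon$. Given $L>0$, define $r_n$ by $\Phi(r_n)=nL$, with $r_n=\infty$ if there is no solution. The blocks $[r_n,r_{n+1})$ cover $[\varepsilon,\infty)$, and on the $n$th block
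$$U(s)\le(\varepsilon/s)^\nu e^{-nL}\le e^LU(s).\tag{9}$$

*Upper bound.* Take $L=\log(4/3)$, and choose $K\ge2$ with $C_1e^{-c_1KL/2}\le1/2$. Put $\lambda_n=(K\varepsilon)^\nu e^{-nL}$. We claim that
$$p\le\lambda_ng\quad\text{on }\{|x|\ge Kr_n\}.$$

For $n=0$, this follows from $p\le H$. Assume it for $n$, and suppose $r_{n+1}<\infty$. By (2) and (9), $\omega_{\lambda_n/2}(Ks)\ge(K/2)\omega(s)$ on the $n$th block. Hence
$$I_{\lambda_n/2}(Kr_n,Kr_{n+1})\ge KL/2.$$
Apply Lemmas 4 and 5(i) with $\lambda=\lambda_n/2$ and $a=Kr_n$. For $|x|\ge Kr_{n+1}$, they give $p\le\frac34\lambda_ng=\lambda_{n+1}g$. This proves the claim.

By (9), it follows that $p(x)\le CU(|x|/K)$ for $|x|\ge K\varepsilon$. By (7), a further dilation absorbs $C$. The bound is trivial for $|x|\le D\varepsilon$.

*Lower bound.* Choose $L\ge1$ with $e^{-L}\le c_1$ if $\nu>0$, and with $e^{-L}\le c_1/(1+L/c_0)$ if $\nu=0$. Put
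$$\eta=e^{-L}/L,\qquad\lambda_n=(\eta\varepsilon)^\nu e^{-nL},\qquad a_n=\max(\varepsilon,\eta r_n).$$
We claim that $p\ge\lambda_ng$ on $\{|x|\le a_n\}$. For $n=0$ this holds because $p=H=1$ on the ball.

Assume it for $n$, and let $a_n<|x|\le a_{n+1}$. Then $[a_n,|x|]\subset[\eta r_n,\eta r_{n+1}]$. By (2) and (9),
$$\omega_{\lambda_n}(\eta s)\le\eta e^L\omega(s)=\omega(s)/L$$
on the $n$th block. Hence $I_{\lambda_n}(a_n,|x|)\le1$. When $\nu=0$, we also have $\log(|x|/a_n)\le\log(r_{n+1}/r_n)\le L/c_0$.

In both cases Lemma 5(ii) gives $S(x)\ge e^{-L}$, and Lemma 4 gives $p(x)\ge\lambda_{n+1}g(x)$. This proves the claim.

For the same $x$, (9) yields $p(x)\ge ce^{-L}U(|x|/\eta)$. Once more, (7) absorbs the constant. $\square$

### 3.4. Explicit forms of the profile

Let $X:(0,1]\to[\varepsilon,\infty)$ be the inverse of $U$. Proposition 3 says that $|x|\asymp X(p(x))$ outside the ball. From now on, constants may depend on the law and on $\varepsilon$, unless stated otherwise.

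Put $\theta=\beta/\nu$, with $\theta=\infty$ if $\nu=0$, and
$$Y(z)=\varepsilon+\int_z^1\frac{dy}{y\kappa(y)},\qquad J(z)=\int_z^1\frac{k(y)}{y^{1+\theta}}\,dy\quad(\nu>0).$$
The first integral is of Keller–Osserman type [13, 16]. Convergence of the second is the analogue at infinity of the condition for weak singularities in [18].

We say that $k$ has *positive increase* if $\limsup_{z\to0}k(az)/k(z)<1$ for some $a<1$.

**Proposition 6.**

*(a) If $\limsup_{z\to0}\sigma(z)<\theta$, then $X\asymp Y$. This holds for every law when $\nu<\beta$, in particular in Model B with $d<4$.*

*(b) If $\nu>0$ and $k$ has positive increase, then $X(z)\asymp z^{-1/\nu}(1+J(z))^{-1/\beta}$.*

*(c) If $\nu>0$, then $p(x)\asymp|x|^{-\nu}$ at infinity if and only if $J(0+)<\infty$. Equivalently, $\mu=1$, $\theta<1$ and $\mathbf EM^{1+\theta}<\infty$.*

*(d) If $\sigma(z)\to0$, then $\omega(r)\to\infty$. If $\nu>0$ and $z^{-\theta}k(z)=o(J(z))$, then $\omega(r)\to0$.*

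**Proof:** (a) By (6), $\dot\omega>0$ when $r$ is large and $\omega$ is small. So $\omega$ is bounded below, and
$$-zX'(z)=\frac{X}{\nu+\varphi(\omega)}\asymp\frac1{\kappa(z)}.$$

(b) For $\nu>0$ we always have $\nu+\varphi(\omega)\ge c\,\omega$, and so $X\le CY$. Positive increase gives $Y\le C/\kappa$ by a geometric series. Hence $\omega$ is bounded.

Put $V=r^\nu U$. Then $\dot V=-\varphi(\omega)V$ and $\omega^\beta=V^\theta U^{-\theta}k(U)$. It follows that
$$\frac{d(V^{-\theta})}{dJ(U)}=\frac{\theta\,\varphi(\omega)}{\omega^\beta(\nu+\varphi(\omega))}.\tag{10}$$
The right side is at most $\theta/\nu$, and is bounded below when $\omega$ is bounded. So $V^{-\theta}\asymp1+J(U)$, which is (b).

(c) By Proposition 3, $p\asymp|x|^{-\nu}$ means $V(\infty)>0$. By (10), this holds if $J(0+)<\infty$. Conversely, $V(\infty)>0$ means $\int^\infty\varphi(\omega)\,dr/r<\infty$. As $\dot\omega\le\omega$, this forces $\omega\to0$, and then (10) shows that $J$ is bounded.

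The moment condition follows from (1) and $1-(1-z)^j\asymp\min(1,jz)$. Indeed, $\int_0^1\min(1,jz)z^{-1-\theta}dz$ is of order $j^\theta$ if $\theta<1$, and is infinite otherwise.

(d) If $\sigma\to0$, then for each fixed $K$, (6) gives $\dot\omega\ge\omega/2$ whenever $\omega\le K$ and $r$ is large. So $\omega\to\infty$.

For the second claim, put $j=U^{-\theta}k(U)/J(U)$, which tends to $0$, and $y=V^\theta J(U)$. Then $\omega^\beta=yj$ and
$$\dot y/y=-(\theta-j)\varphi(\omega)+\nu j.$$
Let $y_0=4\nu/\theta$. If $r$ is large and $y\ge y_0$, then $\varphi(\omega)\ge y_0j$, so $\dot y<0$. Thus $y$ is bounded, and $\omega\to0$. $\square$

## 4. Tail probabilities in the three regimes

In Model B, (4) gives the equation studied in [3]:
$$\tfrac12p''+\tfrac{d-1}{2x}p'=h(p),\qquad x>\varepsilon.$$
Since $x^{d-1}p'$ increases and $p\to0$, we have $p'<0$. Put
$$w=-xp'/p,\qquad\chi=2x^2k(p),\qquad R(w)=w(w+2-d).$$
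Then
$$\dot w=R(w)-\chi,\qquad\dot\chi=\chi\,(2-\sigma(p)w).\tag{11}$$

We shall use three facts.

- The function $w$ stays positive and finite.
- We have $w\ge\nu$, because $p/g$ is nonincreasing by (3).
- We have $\chi\asymp\omega(X(p))^2$, by Proposition 3.

The next result covers all subcritical laws, and also the critical laws at the boundary $\gamma=1$.

**Proposition 7.** *In Model B, let $k$ be slowly varying at $0$. Then $-p'/p\sim\sqrt{2k(p)}$, and*
$$x\sim\int_{p(x)}^1\frac{dy}{y\sqrt{2k(y)}}.$$

**Proof:** By Proposition 6(d), $\chi\to\infty$. The ratio $y=w/\sqrt\chi$ satisfies
$$\dot y=\sqrt\chi\,\big((1+\sigma(p)/2)y^2-1\big)-(d-1)y.$$
Fix $\eta>0$. If $y\ge1+\eta$ at a large enough $x$, then $\dot y\ge y^2$ from there on, and $y$ blows up. If $y\le1-\eta$ at such a point, then $\dot y\le-1$ from there on, and $y$ vanishes. Both are impossible, so $y\to1$. Integration gives the second claim. $\square$

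### 4.1. Subcritical case ($\mu<1$)

Write $k=(1-\mu)+k_0$. If $\mathbf P(M\ge2)>0$, then $k_0$ belongs to the critical law obtained by moving mass $1-\mu$ from $0$ to $1$. Let $U_0$ be its profile. The uniformity in Proposition 3 describes the crossover as $\mu\uparrow1$.

**Proposition 8.** *Assume (H1)–(H3) and $\mathbf P(M\ge2)>0$. Put $m=(1-\mu)^{1/\beta}$. With $D$ as in Proposition 3 and $|x|\ge2D\varepsilon$,*
$$U_0(D|x|)\,e^{-Dm|x|}\le p(x)\le2\,U_0\Big(\frac{|x|}{2D}\Big)e^{-m|x|/(2D)}.$$

**Proof:** Comparison in (5) gives $U\le U_0$. The function $y\mapsto\varphi(y^{1/\beta})$ is concave, hence subadditive. So $-\dot U/U\le-\dot U_0/U_0+mr$, and $U(r)\ge U_0(r)e^{-mr}$.

Also $-\dot U/U\ge\varphi(mr)\ge mr-1$. Integrating over $[r/2,r]$ gives $U(r)\le2U_0(r/2)e^{-mr/2}$ for $r\ge2\varepsilon$. Now apply Proposition 3. $\square$

The subcritical tail of [3] holds exactly under the familiar $L\log L$ condition.

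**Proposition 9.** *In Model B, put $m_0=\sqrt{2(1-\mu)}$. Then $p(x)\sim\lambda x^{-(d-1)/2}e^{-m_0x}$ for some $\lambda\in(0,\infty)$ if and only if $\mathbf E[M\log(1+M)]<\infty$.*

**Proof:** Let $\eta=-p'/p-m_0-(d-1)/(2x)$. The stated tail holds exactly when $\int^\infty\eta$ converges. By Proposition 7, $\eta\to0$. Moreover,
$$\eta'=(2m_0+\eta)\eta-\psi,\qquad\psi=2k_0(p)+\frac{(d-1)(d-3)}{4x^2}.$$
Since $\eta$ is bounded,
$$\eta(x)=\int_x^\infty e^{-\int_x^y(2m_0+\eta)}\psi(y)\,dy.$$
By Fubini's theorem, $\int^\infty\eta$ converges if and only if $\int^\infty k_0(p(x))\,dx<\infty$. As $-p'/p\to m_0$, this means $\int_0^1k_0(z)\,dz/z<\infty$. By (1), that is the stated moment condition. $\square$

### 4.2. Critical case ($\mu=1$)

#### 4.2.1. The critical spectral dimension

**Proposition 10.** *In Model B or F, suppose $k(z)\asymp z^{\gamma-1}$ near $0$, with $1<\gamma\le2$. Put $d_c=2+2/(\gamma-1)$. As $|x|\to\infty$,*
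$$p(x)\asymp\begin{cases}|x|^{-\beta/(\gamma-1)},&d_s<d_c,\\ |x|^{-\nu}(\log|x|)^{-1/(\gamma-1)},&d_s=d_c,\\ |x|^{-\nu},&d_s>d_c.\end{cases}$$

**Proof:** The three cases are $\gamma-1<\theta$, $\gamma-1=\theta$ and $\gamma-1>\theta$. Apply Proposition 6(a) if $\nu=0$, and Proposition 6(b) otherwise. $\square$

**Remark.** We can now test the fractal interpretation proposed in [3]. Let $p_B$ denote the hitting probability in Model B with $d=d_s$.

Suppose $k$ has positive increase. For $d_s>2$, the two models have the same $\theta$, and Proposition 6(b) applies. For $d_s\le2$, Proposition 6(a) gives $X\asymp1/\kappa$. In both cases $\omega$ is bounded, so dilations change $U$ only by bounded factors. Therefore, in Model F,
$$p(x)\asymp p_B(|x|^{\beta/2}).$$

This correspondence fails for other laws when $\beta>2$. If $\mathbf P(M>n)\sim c\,n^{-1}(\log n)^{-1-a}$ with $a>0$, then $k(z)\sim(c/a)(\log(1/z))^{-a}$. Proposition 6(a) gives
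$$-\log p(x)\asymp|x|^{\beta/(\beta+a)},\qquad-\log p_B(|x|^{\beta/2})\asymp|x|^{\beta/(2+a)}.$$

#### 4.2.2. Exact tails in dimension $d$

**Proposition 11.** *In Model B, $p$ is regularly varying at infinity if and only if one of the following holds.*

*(i) The law of $M$ is attracted to a $\gamma$-stable law, with $1<\gamma\le2$ and $d<d_c$. In this case*
$$x^2k(p(x))\to\frac{d_c-d}{\gamma-1}.$$

*(ii) We have $d>2$, and $J$ is slowly varying at $0$, where $\theta=2/(d-2)$. In this case $x^{d-2}p(x)$ has a finite positive limit if $J(0+)<\infty$. Otherwise*
$$x^2\,p(x)^\theta J(p(x))\to\frac{(d-2)^3}{4}.$$

By Karamata's theorem, (ii) includes every law attracted to a $\gamma$-stable law with $d\ge d_c$. For $k(z)=C_*z^{\gamma-1}$, we recover the constants of [3].

**Proof:** *Sufficiency of (i).* Put $s=2/(\gamma-1)>\nu$ and $\chi_*=R(s)>0$. Fix $0<\delta<\chi_*$, and then a small $\eta>0$. We work at distances so large that $|\sigma(p)-2/s|\le\eta^2$.

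Suppose that $\chi\ge\chi_*+\delta$ and $w\le s+\eta$ at some point. Let $t$ be the logarithmic distance from that point. By convexity, $R\le\chi_*+\delta/4$ on $[0,s+\eta]$. So, as long as $\chi\ge\chi_*+\delta/2$, (11) gives
$$w\le s+\eta-\delta t/4,\qquad\dot\chi/\chi\ge-C\eta+c\delta t.$$
Thus $\log\chi$ falls by at most $C\eta^2/\delta$. For small $\eta$, the inequality $\chi\ge\chi_*+\delta/2$ therefore persists. Then $w$ reaches $0$, which is impossible.

Similarly, suppose that $\chi\le\chi_*-\delta$ and $w\ge s-\eta$ at some point. We have $R\ge\chi_*-\delta/4$ on $[s-\eta,\infty)$. As long as $\chi\le\chi_*-\delta/2$, we get
$$w\ge s-\eta+\delta t/4,\qquad\dot\chi/\chi\le C\eta-c\delta t.$$
So the inequality $\chi\le\chi_*-\delta/2$ persists. Then $w$ grows without bound, and $\dot w\ge R(w)-\chi_*$ makes it blow up, which is again impossible.

Consequently, $\chi\ge\chi_*+\delta$ implies $w>s+\eta$, and so $\dot\chi/\chi\le-\eta/s$. Likewise, $\chi\le\chi_*-\delta$ implies $\dot\chi/\chi\ge\eta/s$. Hence $\chi\to\chi_*$, which is the stated limit. Since $k$ is regularly varying with positive index, $p$ is regularly varying.

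*Sufficiency of (ii).* By (2), slow variation of $J$ is equivalent to $z^{-\theta}k(z)=o(J(z))$. Proposition 6(d) then gives $\chi\to0$. We know that $w\ge d-2$. If $w\ge d-2+\eta$ at a large distance, (11) makes $w$ blow up. So $w\to d-2$, and $p$ is regularly varying.

Put $W=x^{d-2}p$ and $F=-x^{d-1}p'/(d-2)$, so that $F\sim W$. We have $\dot F=-W\chi/(d-2)$, while the dot derivative of $J(p)$ is $\chi wW^{-\theta}/2$. Hence
$$\frac{d(F^{-\theta})}{dJ(p)}=\frac{2\theta\,(W/F)^{1+\theta}}{(d-2)w}\longrightarrow\frac4{(d-2)^3}.\tag{12}$$
Integration gives both assertions.

*Necessity.* Let $p$ be regularly varying with index $-s$. Since $x^{d-1}p'$ is monotone, the monotone density argument [9, Theorem 1.7.2] gives $w\to s$. In particular, $s\ge\nu$.

By (11), the average of $\chi$ over a logarithmic interval of any fixed length tends to $R(s)$. As $\chi/x^2$ is monotone, $\chi\to R(s)$.

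If $s>\nu$, then $k(p(x))\sim R(s)/(2x^2)$ with $R(s)>0$. So $k$ is regularly varying with index $2/s$, and (i) holds.

If $s=\nu$, then $\chi\to0$. This excludes $d\le2$, for which $\omega\ge\omega_0$. For $d>2$, (12) applies and gives $W^{-\theta}=O(J(p))$. Therefore
$$\frac{p^{-\theta}k(p)}{J(p)}=\frac{\chi W^{-\theta}}{2J(p)}\to0,$$
and (ii) holds. $\square$

#### 4.2.3. Exact tails on fractals

Let $\mathrm{Cap}$ be the capacity of the target ball, that is, the mass of the measure on the ball whose Green potential is $H$.

**Proposition 12.** *Consider Model F with $\nu>0$, and let $|x|\to\infty$.*

*(i) If $J(0+)<\infty$, then*
$$\frac{p(x)}{G(o,x)}\to\mathrm{Cap}-\int_{|y|>\varepsilon}(1-H)\,h(p)\,d\mathrm{vol}>0.$$

*(ii) If $k(z)\sim C_*z^{\gamma-1}$ and $d_s=d_c$, then*
$$p(x)\sim G(o,x)\Big((\gamma-1)C_*\int_{\varepsilon<|y|\le|x|}G(o,y)^\gamma\,\mathrm{vol}(dy)\Big)^{-1/(\gamma-1)}.$$

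**Proof:** The heat kernel bounds imply the Harnack inequality and Hölder continuity of harmonic functions [6]. So, for some $\zeta>0$,
$$G(x,y)=G(o,x)\big(1+O((|y|/|x|)^\zeta)\big)\qquad(|y|\le|x|/2).$$

By symmetry and Hunt's formula [7], the process killed at $T$ has Green function
$$G_\varepsilon(x,y)=G(x,y)-\mathbf E_y[G(x,\xi_T);T<\infty].$$
The first martingale in (4) gives $p(x)=H(x)-\int G_\varepsilon(x,y)h(p(y))\,\mathrm{vol}(dy)$. Put
$$F(r)=\mathrm{Cap}-\int_{\varepsilon<|y|\le r}(1-H)h(p)\,d\mathrm{vol}.$$
Let $r=|x|$, and split the integral at $|y|=r/2$. Since $\int_{|y|>r/2}G(x,y)|y|^{-\alpha}\,\mathrm{vol}(dy)\le Cr^{-\nu}$,
$$\Big|\frac{p(x)}{G(o,x)}-F(r/2)\Big|\le Cr^{-\zeta}+C\!\!\int_{\varepsilon<|y|\le r/2}\!\Big(\frac{|y|}r\Big)^\zeta h(p)\,d\mathrm{vol}+C\sup_{|y|>r/2}|y|^\alpha h(p(y)).\tag{13}$$

In case (i), the proof of Proposition 6(c) shows that $|y|^\alpha h(p(y))\asymp\omega(|y|)^\beta\to0$ and that $h(p)$ is integrable. So the right side of (13) tends to $0$. The limit $F(\infty)$ is positive because $p\asymp|x|^{-\nu}$.

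In case (ii), $\theta=\gamma-1$ and $\nu\gamma=\alpha$. By Proposition 10,
$$\frac{p(x)}{G(o,x)}\asymp(\log r)^{-1/\theta},\qquad h(p(y))\asymp|y|^{-\alpha}(\log|y|)^{-1-1/\theta}.$$
Both the right side of (13) and $F(r/2)-F(r)$ are therefore $O((\log r)^{-1-1/\theta})$. Hence $p(x)\sim G(o,x)F(|x|)$ and $F(2r)\sim F(r)$.

Let $F_n=F(2^n)$, and let $\Gamma_n\asymp1$ be the integral of $G(o,\cdot)^\gamma$ over $\{2^n<|y|\le2^{n+1}\}$. The definition of $F$ gives $F_n-F_{n+1}\sim C_*F_n^\gamma\Gamma_n$. Thus
$$F_{n+1}^{-\theta}-F_n^{-\theta}\sim\theta C_*\Gamma_n,$$
and summation proves (ii). $\square$

Below the critical dimension, we obtain only the order of magnitude of $p$ in Model F.

### 4.3. Supercritical case ($\mu>1$)

Let $\rho<1$ be the extinction probability. If $\rho>0$, the process conditioned on extinction has the subcritical offspring generating function $f(\rho z)/\rho$ [2]. Let $\hat p$ be its hitting probability.

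**Proposition 13.** *Under (H1)–(H3), the ball is almost surely hit on the event of survival. Thus $p=1$ if $\rho=0$, and $p=1-\rho+\rho\hat p$ otherwise.*

**Proof:** Following one infinite line of descent shows that $p\ge(1-\rho)H$. By (1), $k\le-c$ on some interval $[0,z_0]$, with $0<z_0<1$. Let $\tau=\inf\{t:p(\xi_t)\ge z_0\}$. The second martingale in (4) gives
$$p(x)\ge z_0\,\mathbf P_x(\tau\le t)+(1-\rho)e^{ct}\,\mathbf E_x[H(\xi_t);\tau>t].$$

Apply (H1) at the first time that $|\xi|$ reaches a level $r>|x|$. For a fixed $\delta>0$ and $t=\delta r^\beta$, we obtain $\mathbf P_x(|\xi_t|\le2r)\ge1/2$. On that event, $(1-\rho)e^{ct}H(\xi_t)\ge z_0$ once $r$ is large. Hence $p\ge z_0/2$ everywhere.

On survival, the conditional probability of hitting the ball therefore stays above $z_0/2$ at all times. Lévy's zero–one law concludes the proof. $\square$

Propositions 3, 8 and 9 now apply to $\hat p$. The conditioned law has exponential moments. So, in Model B, every supercritical law with $\rho>0$ satisfies
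$$p(x)-(1-\rho)\sim\lambda\,x^{-(d-1)/2}e^{-\sqrt{2(1-f'(\rho))}\,x}$$
for some $\lambda>0$. For the mechanism of [3], $1-f'(\rho)=(\gamma-1)(\mu-1)$, in agreement with the rate found there. This decaying term comes entirely from the event of extinction.
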